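\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\q}{\nolinebreak\hfill$\Box$}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\aint}{\mathfrak{a}_{\mathrm{int}}}
\newcommand{\astd}{\mathfrak{a}_{\mathrm{st}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Conj}[Lemma]{Conjecture}
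\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\begin{document}
\title{On Lattices in Solvable Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our subject is the existence of lattices, i.e.\ of discrete co-compact subgroups $\Gamma$, in a connected and simply-connected solvable Lie group. Throughout, $G$ denotes such a group and $\fg$ its Lie algebra.

For nilpotent $G$, Malcev's theorem \cite[Theorem 2.12]{Rag} reduces the problem to algebra: a lattice exists if and only if $\fg$ has a rational form. For solvable $G$, necessary and sufficient conditions were given by Mostow \cite{Mos} and Auslander \cite{Aus}. They are hard to check, cf.\ \cite[Appendix B]{DFX}, since one has to find a basis in which the exponentials of certain derivations are integer matrices. Most of what is known therefore comes from special constructions such as \cite{SY}, or from examining the groups one at a time. Bock \cite{Bock} did this up to dimension five (one group was settled in \cite{DF}) and for a part of dimension six, see also \cite{CM}. He names the lack of a simple criterion as the reason why solvmanifolds $G/\Gamma$ are difficult to construct.

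We say that $G$ has \emph{algebraic structure constants} if those of some basis of $\fg$ are algebraic numbers. For such groups we remove the exponentials from the problem, and we determine the obstacles to going further. The results are as follows.

\begin{itemize}
\item[(1)] We give a criterion of Malcev's type in all dimensions (Theorem \ref{main}). It is always sufficient. For algebraic structure constants it is necessary if $G$ is almost nilpotent, split, or of dimension at most seven. For the remaining groups with algebraic structure constants we prove necessity only under the conjectured algebraic independence of logarithms.

For completely solvable $G$ the criterion says: the roots generate a group of rank $\dim\fg/\fn$, where $\fn$ is the nilradical, and $\fg$ has a rational form for which every Galois orbit of roots has sum zero and the Galois group satisfies an explicit linear condition (Theorem \ref{cs}).

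\item[(2)] We determine all six-dimensional groups that contain a lattice, decomposable or not, and for all real values of the parameters (Theorem \ref{six}).

\item[(3)] For the groups $\R^r\ltimes\R^m$ with a diagonal action by integer weights, the lattice problem is equivalent to the inverse Galois problem over $\Q$ (Theorem \ref{galois} and Corollary \ref{igp}).

\item[(4)] From dimension eight on, the conjecture in (1) cannot be dropped without proving new results on transcendence (Theorem \ref{trans}). For example, a certain nine-dimensional group with integer structure constants has a lattice if and only if $2\cosh(m\pi^2)$ is an integer for some integer $m\ge1$.
\end{itemize}

The construction of lattices from units is classical, and Proposition \ref{units}(i) below is a form of the unit theorem for algebraic tori, cf.\ \cite{Ono}. Galois twisting of graded Lie algebras was used by Der\'e \cite{Dere} and by Der\'e and Witdouck \cite{DW} to construct Anosov automorphisms. The new point in (1) is that the matrix of logarithms of the units has to be absorbed by an automorphism of the nilshadow, and that transcendence theory turns this into a linear condition.

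We begin with the notions that enter the criterion.

\subsection{Roots and the nilshadow}

Put $n=\dim\fg$, $\fa=\fg/\fn$ and $r=\dim\fa$, and write $x_\fa$ for the class of $x\in\fg$. Fix a Cartan subalgebra $\fh$. Any two are conjugate under an inner automorphism \cite[Chapter VII, \S3]{Bour}, so the choice will not matter. One has $\fg=\fh+\fn$, and $\fg_\C=\bigoplus_\alpha\fg^\alpha$ is the sum of the generalised weight spaces of $\fh$. The weights $\alpha$ vanish on $\fh\cap\fn$. Viewed as linear forms on $\fa_\C$, they are the \emph{roots} of $G$. They span $\fa_\C^*$ and are permuted by complex conjugation. We denote by $X$ the additive group that they generate. $G$ is \emph{completely solvable} if all roots are real on $\fa$.

For $v\in\fa_\C$ let $S(v)$ be the map that multiplies $\fg^\alpha$ by $\alpha(v)$. If $h\in\fh$, then $S(h_\fa)$ is the semisimple part of $\ad h$. The \emph{nilshadow} $\fu$ is the vector space $\fg$ with the bracket
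\begin{equation}\label{shadow}
[x,y]_\fu=[x,y]-S(x_\fa)y+S(y_\fa)x .
\end{equation}
It is a nilpotent Lie algebra with $[\fu,\fu]\subset\fn$, and the $S(v)$, $v\in\fa$, are commuting semisimple derivations of $\fu$ with image in $\fn$, see \cite[Chapter III]{DER}.

\begin{Def}
We denote by $\fl\subset\mathfrak{gl}(\fa)$ the Lie algebra of all maps induced on $\fa$ by derivations of $\fu$ that preserve $\fn$.
\end{Def}

Thus $\fl$ is found by solving linear equations. $G$ is \emph{almost nilpotent} if $r=1$. We call $G$ \emph{split} if $\fg=\mathfrak t\ltimes\fn$ with $\mathfrak t$ abelian and acting semisimply. In that case $\fu=\mathfrak t\oplus\fn$ and $\fl=\mathfrak{gl}(\fa)$.

\subsection{Units and logarithms}

For a number field $K$ let $K_\R$ be the space of families $\ell=(\ell_\sigma)$ of complex numbers, indexed by the embeddings $\sigma\colon K\to\C$, with $\ell_{\bar\sigma}=\overline{\ell_\sigma}$. Dirichlet's unit theorem can be stated as follows.

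\begin{Thm}\label{dirichlet}
The $\ell\in K_\R$ for which there is a unit $\varepsilon$ of $K$ with $e^{\ell_\sigma}=\sigma(\varepsilon)$ for all $\sigma$ form a lattice $\mathcal L_K$ in the hyperplane $\sum_\sigma\ell_\sigma=0$. \q
\end{Thm}

By a \emph{logarithm} we mean a complex number $\lambda$ such that $e^\lambda$ is algebraic.

\begin{Thm}[{\cite[Theorem 2.1]{Baker}}]\label{baker}
If logarithms $\lambda_1,\dots,\lambda_k$ are linearly independent over $\Q$, then $1,\lambda_1,\dots,\lambda_k$ are linearly independent over $\Qb$. \q
\end{Thm}

The next statement is a special case of Schanuel's conjecture, see \cite[Chapter 1]{Wald}. It is used only where we say so.

\begin{Conj}\label{conj}
Logarithms that are linearly independent over $\Q$ are algebraically independent.
\end{Conj}

\section{Rational structures}

A \emph{rational structure} for $G$ is the $\Q$-span $\fu_\Q$ of a basis of $\fu$ that has rational structure constants and contains a basis of $\fn$. We use this basis to write the $S(v)$ as matrices. A rational structure determines two $\Q$-subspaces of $\fa$, namely the image $\fa_\Q$ of $\fu_\Q$ and
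$$\aint=\{v\in\fa \mid e^{mS(v)}\in\mathrm{GL}(n,\Z)\text{ for some integer }m\ge1\}.$$
Since $S$ is injective, $\{v\mid e^{S(v)}\in\mathrm{GL}(n,\Z)\}$ is a discrete subgroup of $\fa$. Hence $\dim_\Q\aint\le r$.

Note that a rational matrix $g$ whose eigenvalues are algebraic units has a power in $\mathrm{GL}(n,\Z)$. Indeed, $g$ is an automorphism of the lattice $M=\Z[g]\Z^n$. If $kM\subset\Z^n$, a power of $g$ acts trivially on $M/kM$ and so preserves $\Z^n$. In particular, $\aint$ does not depend on the basis of $\fu_\Q$. Auslander's criterion now takes the following form.

\begin{Thm}[{\cite[p.\ 248]{Aus}, \cite[Section 4]{Bock}}]\label{aus}
$G$ contains a lattice if and only if it has a rational structure with $\fa_\Q=\aint$. \q
\end{Thm}

\begin{Lemma}\label{trace}
If $\fa_\Q=\aint$ and $V\subset\fu$ is a rational subspace invariant under $S(\fa)$, then the roots occurring in $V$, counted with multiplicity, have sum zero.
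\end{Lemma}

\textit{Proof.} For all $v$ in a lattice of $\fa$, the map $e^{S(v)}$ is an automorphism of a lattice in $V$. So the real number $\tr S(v)|_V$ vanishes. \q

\medskip
The algebra $\fl$ allows us to move $\fa_\Q$ while $\aint$ stays fixed.

\begin{Lemma}\label{move}
Given a rational structure and $b\in\fl$, there is a rational structure for which the matrices $S(v)$ are the same and $\fa_\Q$ is replaced by $e^b\fa_\Q$.
\end{Lemma}

\textit{Proof.} Let $\mathfrak d$ be the algebra of derivations of $\fu$ preserving $\fn$. Its subalgebra $S(\fa)$ acts semisimply on it, so $\mathfrak d$ is the sum of the centraliser of $S(\fa)$ and of $[S(\fa),\mathfrak d]$. The second summand induces zero on $\fa$. Thus $b$ is induced by some $\delta\in\mathfrak d$ commuting with $S(\fa)$. Apply the automorphism $e^\delta$ to the given basis. \q

\medskip
For the rest of this section assume $\rank X=r$. Then a basis of $X$ is a basis of $\fa_\C^*$, and
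$$Y=\{y\in\fa_\C\mid\alpha(y)\in\Q\text{ for all roots }\alpha\}$$
is a $\Q$-form of $\fa_\C$. It is stable under complex conjugation, so $Y=Y^+\oplus Y^-$ with $Y^+\subset\fa$ and $Y^-\subset i\fa$. We put
$$\astd=Y^+\oplus iY^-=\{v\in\fa\mid\alpha(v)\in\Q(i)\text{ for all roots }\alpha\}.$$

\begin{Def}\label{adm}
A rational structure is \emph{anisotropic} if the entries of the matrices $S(y)$, $y\in Y^+$, generate a number field $K\subset\R$, and if for all $y\in Y^+$
$$\sigma(S(y))\in S(Y)\ \text{ for every }\sigma\colon K\to\C,\qquad \sum_\sigma\sigma(S(y))=0 .$$
In this case define endomorphisms $p_\sigma$ of $Y$, and hence of $\fa_\C$, by
$$S(p_\sigma y)=\sigma(S(y))\ \text{ for }y\in Y^+,\qquad p_\sigma|_{Y^-}=0 .$$
Let $B$ be the complex span of $\id$ and the $p_\sigma$. An anisotropic rational structure is \emph{admissible} if $\fa_\Q=\astd$ and $B\subset\fl_\C$.
\end{Def}

When we say that $G$ has such a structure, the equality $\rank X=r$ is part of the statement. For $r=0$, an admissible structure is just a rational form of $\fg$.

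The space $B$ is closed under composition. To see this, extend the embeddings to automorphisms of $\Qb$ and let $\tau$ be complex conjugation. For $y\in Y^+$, the $Y^+$-component of $p_\rho y$ is $\frac12(p_\rho+p_{\tau\rho})y$. Therefore $p_\sigma p_\rho=\frac12(p_{\sigma\rho}+p_{\sigma\tau\rho})$. The power series of the logarithm now gives:
\begin{equation}\label{log}
\text{if $B\subset\fl_\C$, every real $c\in B$ near $\id$ equals $e^b$ for some $b\in\fl$.}
\end{equation}

\begin{Prop}\label{units}
Let an anisotropic rational structure be given. Arbitrarily close to $\id$ there are real elements $c\in B$ with the following properties.
\begin{itemize}
\item[(i)] $c\,\astd=\aint$.
\item[(ii)] $c=\sum_j\lambda_jb_j$, where the $b_j$ form a basis of $B$ and preserve $\Qb Y$, and the $\lambda_j$ are logarithms that are linearly independent over $\Q$.
\end{itemize}
\end{Prop}

\textit{Proof.} Let $d=[K:\Q]$ and let $\iota$ be the inclusion of $K$ in $\R$. Then $p_-=\id-p_\iota$ is the projection onto $\C Y^-$. Define $\ell^0\in K_\R$ by $\ell^0_\iota=1-1/d$ and $\ell^0_\sigma=-1/d$ for $\sigma\ne\iota$. Since $\sum p_\sigma=0$, we have $\sum\ell^0_\sigma p_\sigma=p_\iota$. By Theorem \ref{dirichlet} we can choose $\ell\in\Q\mathcal L_K$ close to $\ell^0$. Choose also $s\in\Q$ with $\pi s$ close to $1$, and set
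$$c=\sum_\sigma\ell_\sigma p_\sigma+\pi s\,p_- .$$
This is a real element of $B$ close to $\id$. Take $m\ge1$ with $m\ell\in\mathcal L_K$, and let $\varepsilon$ be the corresponding unit. Then $|\sigma(\varepsilon)|<1$ for all $\sigma\ne\iota$.

ad (i): Let $y\in Y^+$ be such that $S(y)$ has integer eigenvalues. Let $M$ be the matrix that acts as $\varepsilon^j$ on the $j$-eigenspace of $S(y)$. Its entries lie in $K$, and $\sigma(M)=e^{m\ell_\sigma S(p_\sigma y)}$. These matrices commute. So
$$e^{mS(cy)}=\prod_\sigma\sigma(M)$$
is Galois invariant, hence rational, and its eigenvalues are units. Thus $cy\in\aint$. For $v\in iY^-$ the eigenvalues of $S(cv)$ lie in $\pi i\Q$, so $cv\in\aint$ as well. We obtain $c\,\astd\subset\aint$. Equality follows since $c$ is invertible and $\dim_\Q\aint\le r$.

ad (ii): Take a basis $b_1,\dots,b_k$ of the $\Q$-span of the $p_\sigma$. If $p_-\ne0$, add $b_0=-ip_-$. This gives a basis of $B$. The coefficient of $b_0$ in $c$ is $\pi is$, and the others are rational combinations of the $\ell_\sigma$. So all of them are logarithms.

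A non-trivial rational relation between them would give a non-zero linear form $f$ on the $\Q$-span of the $p_\sigma$ such that the $n_\sigma=f(p_\sigma)$ are integers and $\sum n_\sigma\ell_\sigma\in\pi i\Q$. Let $n_{\sigma_0}$ be the smallest of the $n_\sigma$. Since $\sum\ell_\sigma=0$, the number
$$\prod_{\sigma\ne\sigma_0}\sigma(\varepsilon)^{n_\sigma-n_{\sigma_0}}$$
is a root of unity. Apply an automorphism $\rho$ of $\Qb$ with $\rho\sigma_0=\iota$. All the $\rho\sigma(\varepsilon)$ that occur have absolute value less than one, so all exponents vanish. (This is the known multiplicative independence of the conjugates of a Pisot unit, cf.\ \cite{Mig}.) Since $\sum n_\sigma=f(\sum p_\sigma)=0$, we get $f=0$, a contradiction. \q

\section{Lattices in general}

We can now prove the main result.

\begin{Thm}\label{main} $\,$
\begin{itemize}
\item[(i)] If $G$ has an admissible rational structure, then it contains a lattice.
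\item[(ii)] Let $G$ have algebraic structure constants and contain a lattice. Then $\rank X=r$, and $G$ has an anisotropic rational structure for which $B$ lies in the span $\fm$ of all non-empty products of elements of $\fl_\C$.
\item[(iii)] In the situation of (ii), suppose that $\fl$ is closed under composition or that Conjecture \ref{conj} holds. Then $G$ has an admissible rational structure.
\end{itemize}
\end{Thm}

\textit{Proof.} ad (i): Choose $c$ as in Proposition \ref{units}. By (\ref{log}) and Lemma \ref{move}, we can replace $\fa_\Q=\astd$ by $c\,\astd=\aint$ without changing $\aint$. Now apply Theorem \ref{aus}.

ad (ii): Fix a basis of $\fg$ with algebraic structure constants and let $\fu_0$ be its $\Qb$-span. We choose $\fh$ to be defined over $\Qb\cap\R$ with respect to this basis. Then $\fn$, the roots and the bracket (\ref{shadow}) are defined over $\Qb$ with respect to $\fu_0$. On the other hand, Theorem \ref{aus} provides a rational structure $\fu_\Q$ and a lattice $\Lambda\subset\fa_\Q$ with $e^{S(\Lambda)}\subset\mathrm{GL}(n,\Z)$. The transition matrix between the two bases is in general transcendental.

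\textbf{Step 1:} $\rank X=r$.

Let $\alpha_1,\dots,\alpha_k$ be the roots. Since they are defined over $\Qb$, the space $R\subset\Qb^k$ of linear relations between them has dimension $k-r$. For $v\in\Lambda$ the numbers $\alpha_j(v)$ are logarithms. By Theorem \ref{baker}, the space $R_v$ of $\Qb$-linear relations between them is spanned by rational vectors. The same then holds for $R=\bigcap_{v\in\Lambda}R_v$. Hence $\rank X=k-\dim R=r$.

\textbf{Step 2:} $\fu_\Q$ is anisotropic.

By Step 1, $T=e^{S(\fa_\C)}$ is an algebraic torus with character group $X$. Let $A\subset T$ be the Zariski closure of $e^{S(\Lambda)}$. It is defined over $\Q$. Its Lie algebra consists of the $S(v)$ such that $\chi(v)=0$ for all $\chi\in X$ with $\chi(\Lambda)\subset2\pi i\Z$. Such a $\chi$ is purely imaginary on $\fa$ and rational on $Y^+$, so it vanishes on $Y^+$. Thus $S(Y^+)\subset\mathrm{Lie}\,A$.

Let $y\in Y^+$. Every conjugate of $S(y)$ under $\mathrm{Aut}(\C)$ lies in $\mathrm{Lie}\,A$ and has the same rational eigenvalues as $S(y)$. So it equals $S(y')$ for one of finitely many $y'\in Y$. In particular, the entries of $S(y)$ are algebraic. The sum $\sum_\sigma\sigma(S(y))$ is a rational matrix $S(y_0)$ with $y_0\in Y$. Its eigenspaces are rational and invariant under $S(\fa)$. By Lemma \ref{trace} it has trace zero on each of them, so it vanishes.

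\textbf{Step 3:} Comparison of the two bases.

Choose $c$ as in Proposition \ref{units}, so that $\fa_\Q=\aint=c\,\astd$. Let $L\subset\mathrm{GL}(\fa_\C)$ be the image of the automorphism group of the pair $(\fu_\C,\fn_\C)$. This is an algebraic group with Lie algebra $\fl_\C$. The image of $\fu_0$ in $\fa_\C$ is $\Qb Y$, and $L$ is defined over $\Qb$ with respect to it.

Both $\fu_0$ and $\Qb\fu_\Q$ define $\Qb$-forms of the pair $(\fu_\C,\fn_\C)$. The isomorphisms between the two forms are the points of a variety over $\Qb$. It has a complex point, hence an algebraic one. So some automorphism of $(\fu_\C,\fn_\C)$ maps $\fu_0$ onto $\Qb\fu_\Q$. The induced element $z\in L$ maps $\Qb Y$ onto $\Qb\fa_\Q=c\,\Qb Y$. Therefore $g=z^{-1}c$ is an algebraic matrix with respect to $Y$. Every component of $L$ contains an algebraic point, so after changing $g$ we have
\begin{equation}\label{coset}
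c\in L^0g,\qquad g\in\mathrm{GL}(\Qb Y).
\end{equation}

\textbf{Step 4:} $B\subset\fm$.

The group $L^0$ is generated by $\exp\fl_\C$, so $L^0\subset\id+\fm$. By (\ref{coset}), $c$ lies in the affine subspace $(\id+\fm)g$, which is defined over $\Qb$. By Proposition \ref{units}(ii) and Theorem \ref{baker}, an affine function with algebraic coefficients that vanishes at $c$ vanishes on $B$. Hence $B\subset(\id+\fm)g$. From $0\in B$ we get $\id\in\fm$, so $B\subset\fm g$. From $\id\in B$ we get $g^{-1}\in\fm$, and so $g\in\fm$. Thus $B\subset\fm$.

ad (iii): We first show $B\subset\fl_\C$. If $\fl$ is closed under composition, then $\fm=\fl_\C$ and we are done. If Conjecture \ref{conj} holds, then the coordinates $\lambda_j$ of $c$ are algebraically independent. The set $B^\times\cap L^0g$ is Zariski closed in the unit group $B^\times$, is defined over $\Qb$ and contains $c$. So it is all of $B^\times$. As it contains $\id$, we obtain $B^\times\subset L^0$ and hence $B\subset\fl_\C$.

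By (\ref{log}) and Lemma \ref{move} we may now replace $\fa_\Q$ by $c^{-1}\fa_\Q=\astd$ without changing the matrices $S(v)$. The new structure is admissible. \q

\medskip
The algebra $\fl$ is closed under composition if $r=1$ or if $G$ is split. In Proposition \ref{seven} we shall see that the same is true for every group of dimension at most seven that has a lattice. This gives the following unconditional statement.

\begin{Cor}\label{iff}
Let $G$ have algebraic structure constants, and let it be almost nilpotent, split, or of dimension at most seven. Then $G$ contains a lattice if and only if it has an admissible rational structure. \q
\end{Cor}

For completely solvable groups the criterion can be expressed by a rational form $\fg_\Q$ of $\fg$ itself. Given such a form, $\mathrm{Gal}(\Qb/\Q)$ permutes the roots by $(\sigma\alpha)(x)=\sigma(\alpha(x))$ for $x\in\fg_\Q$. So it acts on $X$. If $\rank X=r$, it acts linearly on $\fa=\mathrm{Hom}(X,\R)$.

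\begin{Thm}\label{cs}
A completely solvable group $G$ has an admissible rational structure if and only if $\rank X=r$ and $\fg$ has a rational form such that
\begin{itemize}
\item[(i)] every Galois orbit of roots has sum zero,
\item[(ii)] the Galois group acts on $\fa$ by elements of $\fl$.
\end{itemize}
\end{Thm}

\textit{Proof.} We may assume $\rank X=r$. Here $Y=Y^+=\astd$. A rational form of $\fg$ contains a Cartan subalgebra, so up to an inner automorphism we may suppose that $\fh$ is rational. By (\ref{shadow}), such forms are the same as rational structures for which $S(v)$ is a rational matrix for all $v\in\fa_\Q$. For these structures $S$ is Galois equivariant, and $p_\sigma$ is the action of $\sigma$ on $Y=\mathrm{Hom}(X,\Q)$. So anisotropy is equivalent to (i), and $B\subset\fl_\C$ is equivalent to (ii).

Now consider any anisotropic structure with $B\subset\fl_\C$. Since $K$ is dense in $K_\R$, there is $x\in K$ such that $c'=\sum_\sigma\sigma(x)p_\sigma$ is close to $p_\iota=\id$. For $y\in Y$ the matrix $S(c'y)=\sum_\sigma\sigma(xS(y))$ is rational. By dimension,
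$$c'Y=\{v\in\fa\mid S(v)\text{ is rational}\}.$$
So the structure is admissible if $\fa_\Q=Y$, and it is a rational form of $\fg$ as above if and only if $\fa_\Q=c'Y$. By (\ref{log}) and Lemma \ref{move}, we can pass from either case to the other. \q

\section{Almost nilpotent groups}

Let $r=1$. We write $\fg=\R Z\ltimes\fn$ and $D=\ad Z|_\fn$, with Jordan decomposition $D=D_s+D_n$. For $\fh$ we take the generalised null space of $\ad Z$. Then $\fu=\R Z\ltimes_{D_n}\fn$, and $S(Z_\fa)$ is $D_s$, extended by $D_sZ=0$.

\begin{Thm}\label{alnil}
An almost nilpotent group with algebraic structure constants contains a lattice if and only if the following hold.
\begin{itemize}
\item[(i)] $\fn$ has a derivation $\delta$ such that $[\delta,D_n]-D_n$ is inner.
\item[(ii)] There are a rational structure and a real $t\ne0$ such that either the eigenvalues of $tD_s$ lie in $i\Z$, or $tD_s$ is a rational matrix with eigenvalues in $\Z\sqrt d$, where $d$ is a positive integer and not a square.
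\end{itemize}
\end{Thm}

\textit{Proof.} We use Corollary \ref{iff}. A derivation $\delta$ of $\fn$ extends to $\fu$ by $\delta Z=Z+w$, $w\in\fn$, if and only if $[\delta,D_n]=D_n+\ad w$. So (i) says $\fl\neq0$, which is the condition $B\subset\fl_\C$. If it holds, Lemma \ref{move} allows us to arrange $\fa_\Q=\astd$.

The condition $\rank X=1$ means that the eigenvalues of $D$ are rational multiples of one number, which is then purely imaginary or real. In the first case $Y^+=0$, and every rational structure is anisotropic. In the second case $Y^+=Y=\Q y$, and anisotropy means that the conjugates of $S(y)$ are exactly $\pm S(y)$. This says that $\sqrt d\,S(y)$ is rational for some $d$ as in (ii). \q

\begin{Cor}\label{alab}
Let $D$ be a real matrix with algebraic eigenvalues. Then $\R\ltimes_{e^{tD}}\R^m$ contains a lattice if and only if the eigenvalues are rational multiples of one number and $D$ is conjugate to $-D$.
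\end{Cor}

\textit{Proof.} For nilpotent $D$ both sides hold. Otherwise the real Jordan form gives algebraic structure constants. A Jordan basis for $D_n$ shows that (i) holds and that a rational structure exists. If the eigenvalues are purely imaginary, then $D$ is conjugate to $-D$, and we are done.

Let the eigenvalues be real. In a structure as in (ii), a non-zero real multiple of $D_n$ is rational. The conjugation $\sqrt d\mapsto-\sqrt d$ commutes with it and exchanges opposite eigenspaces of $D_s$. So $D$ is conjugate to $-D$. Conversely, assume this, and scale $D$ to have integer eigenvalues. Then $\R^m=V_0\oplus(V_+\otimes\R^2)$, where $D$ is nilpotent on $V_0$, and on the second summand $D_s=A\otimes\mathrm{diag}(1,-1)$ and $D_n=N\otimes\id$ with integer matrices $A,N$. A Jordan basis of $V_0$ and the rational form $\Q(\sqrt2)\subset\R^2$ give (ii) with $t=\sqrt2$. \q

\section{Groups of dimension six and seven}

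In this section the structure constants are arbitrary real numbers unless stated otherwise. The nilpotent algebras are named as in Appendix \ref{list}. We write $\fn'=[\fn,\fn]$, and $\fz$ for the centre of $\fn$.

\subsection{Small nilradicals}

\begin{Lemma}\label{small}
Let $G$ be non-nilpotent and contain a lattice. Then it is unimodular and has at least $r+1$ distinct non-zero roots. If $\fn$ is non-abelian and $\dim\fn\le5$, then $\fn$ and the roots occurring in it are as follows:
$$\begin{array}{ll}
\fg_{3.1},\ \fg_{3.1}\oplus\fg_1: & \pm\alpha\text{ and zeros},\\
\fg_{5.1},\ \fg_{5.3}: & \pm\alpha,\ \pm\alpha,\ 0,\\
\fg_{3.1}\oplus2\fg_1,\ \fg_{5.4}: & \pm\alpha,\ \pm\beta,\ 0,\ \text{ with root $0$ on }\fn'.
\end{array}$$
\end{Lemma}

\textit{Proof.} We use a structure with $\fa_\Q=\aint$ and Lemma \ref{trace}. The roots span $\fa_\C^*$ and have sum zero, which gives the first assertion.

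Let $\fn$ be one of $\fg_{4.1}$, $\fg_{4.1}\oplus\fg_1$, $\fg_{5.2}$, $\fg_{5.5}$, $\fg_{5.6}$. The centraliser of the two-dimensional term of the descending series has codimension one. It contains the sum of $\fn'$ and the second centre, which has codimension two. These ideals are rational and invariant, and they define a full flag in $\fn/\fn'$. So all roots on $\fn/\fn'$ vanish, and $G$ would be nilpotent.

For $\fg_{3.1}\oplus k\fg_1$ apply Lemma \ref{trace} to $\fn'\subset\fz\subset\fn$. For $\fg_{5.4}$ the root on $\fn'$ is zero, so $S(\fa)$ acts symplectically on $\fn/\fn'$. The algebra $\fg_{5.3}$ is free three-step nilpotent on two generators, whose roots must be opposite. Finally, $\fg_{5.1}$ has a unique abelian ideal of dimension four. Its roots are therefore $\gamma,\alpha_1,\alpha_2$ on $\fn/\fn'$ and $\alpha_1+\gamma,\alpha_2+\gamma$ on $\fn'$. Both sums vanish if and only if $\gamma=\alpha_1+\alpha_2=0$. \q

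\subsection{Dimension six}

Every six-dimensional nilpotent group has a lattice, see \cite[Section 8.1]{Bock}. The other groups are covered by the next theorem. For $\fn=5\fg_1$ it restates the criterion used in \cite{Bock}.

\begin{Thm}\label{six}
A non-nilpotent group $G$ of dimension six contains a lattice if and only if it is unimodular and belongs to one of the rows of Table \ref{tab}.
\end{Thm}

\begin{table}[ht]
\centering
\caption{Non-nilpotent groups of dimension six with a lattice}\label{tab}
\medskip
\begin{tabular}{|c|c|p{9cm}|}\hline\hline
 & $\fn$ & condition\\ \hline\hline
a) & $5\fg_1$ or $\fg_{5.4}$ & For some $t\ne0$, the invariant factors of $e^{tD}$ on $\fn/\fn'$ lie in $\Z[x]$.\\ \hline
b) & $\fg_{3.1}\oplus2\fg_1$ & $D\fn'=0$, and $D$ is conjugate to $-D$ on $\fn/\fn'$. For some $t\ne0$, the traces of $e^{tD}$ on $\fn/\fz$ and on $\fz/\fn'$ are integers.\\ \hline
c) & $\fg_{5.1}$ & $\tr D|_{\fn'}=0$.\\ \hline
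d) & $\fg_{5.3}$ & none\\ \hline
e) & $4\fg_1$ & $\fa$ acts semisimply on $\fn$. For all $v$ in some lattice $\Lambda\subset\fa$, the characteristic polynomial of $e^{S(v)}$ lies in $\Z[x]$.\\ \hline
\end{tabular}
\end{table}

\textit{Proof.} By Lemma \ref{small}, a group with a lattice is unimodular, has $r\le2$, and has one of the nilradicals in the table. We assume this from now on.

Let $r=1$, and suppose $\fa_\Q=\aint$. Choose $t\ne0$ such that $tZ$ has a rational representative $x$ modulo $\fn$ and $e^{tD_s}$ is an integer matrix. On $\fn/\fn'$, the map $tD_n$ agrees with $[x,\cdot]_\fu$. So $e^{tD}$ is rational there, and its eigenvalues are units. With Lemma \ref{trace}, this shows that the conditions in a)--d) are necessary, except for the conjugacy condition in b), which is treated below.

For sufficiency, it is enough to find $t\ne0$ and a basis of $\fn$ with rational structure constants in which $e^{tD}$ is rational with unit eigenvalues. Then $e^{tD_s}$ and $tD_n$ are rational, and adding $tZ$ to the basis gives $\fa_\Q=\aint$. We are free to change $D$ by an inner derivation. We shall use that an automorphism of a real plane with determinant one and integer trace has an integer matrix in some basis.

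\medskip
\textbf{Case a).} For $\fn=5\fg_1$ use the rational canonical form of $e^{tD}$. Let $\fn=\fg_{5.4}=V\oplus\fn'$, where the bracket is given by a symplectic form $\omega$ on $V$. Unimodularity gives $D\fn'=0$, and we may assume $D\in\mathfrak{sp}(V,\omega)$. Choose a rational form $V_\Q$ for which $g=e^{tD}$ is rational. The $g$-invariant alternating forms make up a rational subspace, so there is a rational one $\omega'$ close to $\omega$. Write $\omega'=\omega(A\,\cdot,\cdot)$. Then $A$ is close to $\id$, is self-adjoint for $\omega$ and commutes with $g$. Hence $\omega'=\omega(A^{1/2}\,\cdot,A^{1/2}\,\cdot)$, and both $\omega$ and $g$ are rational on $A^{1/2}V_\Q$.

\medskip
\textbf{Case b).} Assume $D\fn'=0$ and the condition on the traces. Choose a $D_s$-invariant splitting $\fn=P\oplus Q\oplus\fn'$ with $\fz=Q\oplus\fn'$. On each of the planes $P,Q$, the map $D_s$ is zero or has two distinct opposite eigenvalues. Any basis $x,y$ of $P$, together with any basis of $\fz$ containing $[x,y]$, has rational structure constants.

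If $D_s|_P=0$, then $D$ preserves $P\oplus\fn'$ and $Q$. After subtracting an inner derivation it preserves $P$, and we choose bases of $P$ and $Q$ separately.

If $D_s|_Q=0$, then $D$ preserves $P$ and is nilpotent on $\fz$. We first choose $x,y$, and then a Jordan basis for $tD|_\fz$ that contains the null vector $[x,y]$.

Otherwise $D_n$ vanishes on $\fz$ and restricts to a $D_s$-equivariant map $P\to Q$. If this map is zero, choose the bases separately. If it is invertible, take $tD_nx,tD_ny$ as a basis of $Q$.

In all these cases $D$ is conjugate to $-D$ on $\fn/\fn'$, and there is a lattice. It remains to consider a map $P\to Q$ of rank one. Then only one of two opposite eigenvalues has a Jordan block of size two, so $D$ is not conjugate to $-D$. Moreover, the roots on $[\fu,\fu]=\fn'\oplus D_nP$ have non-zero sum. By Lemma \ref{trace} there is no lattice.

\medskip
\textbf{Cases c) and d).} Unimodularity and the condition in the table give a $D_s$-invariant splitting $\fn=P\oplus\R w\oplus\fz$, where $D_sw=0$, the map $D_s|_P$ is non-zero with trace zero, and $\ad w\colon P\to\fz$ is an isomorphism. We have $[P,P]=0$ in c) and $[P,P]=\R w$ in d). Since $D_n$ commutes with $D_s$, it vanishes on $\R w\oplus\fz$ and equals $\ad w\circ(a+bD_s)$ on $P$, with $a,b\in\R$. Subtracting $a\ad w$, we may assume $a=0$.

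Choose $t$ such that $\tr e^{tD_s}|_P$ is $3$ or $0$, according as the eigenvalues are real or imaginary. Choose a basis $x,y$ of $P$ in which $e^{tD_s}|_P$ is an integer matrix. In d) normalise $w=[x,y]$. The traceless part of $e^{tD_s}|_P$ is a non-zero real multiple of $D_s|_P$. Replacing $x,y,w$ by $\mu x,\mu y,\mu^2w$ replaces $b$ by $b/\mu^2$, so we can make $tbD_s|_P$ rational. Then $x,y,w,[w,x],[w,y]$ is the required basis.

\medskip
\textbf{Case e).} Among the four roots on $\fn$, at least three are distinct and non-zero. If the action is not semisimple, there is a double root $\alpha\ne0$ and no root zero on $\fn$. Then $[\fu,\fu]$ is a line in $\fg^\alpha$, and Lemma \ref{trace} excludes a lattice. The condition on $\Lambda$ is necessary by Theorem \ref{aus}.

Conversely, assume both conditions. Then $\fu=\fh\oplus V$ as Lie algebras, where $V$ is the real form of $\bigoplus_{\alpha\ne0}\fg^\alpha$ and $\dim\fh\le3$. Lift a basis of $\Lambda$ to $x,y\in\fh$. Complete it to a basis of $\fh$ by a vector in $\fn$ if necessary, taking $[x,y]$ if this is non-zero. The characters $e^\alpha$ of $\Lambda$ on $V$ take values in algebraic units, and their sum is rational. By linear independence of characters, they are permuted by the Galois group together with their multiplicities. So the $\Lambda$-module $V$ is obtained by extension of scalars from a direct sum of number fields on which $\Lambda$ acts by units. This gives a rational structure with $\fa_\Q=\aint$. \q

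\medskip
For algebraic structure constants, $t$ and $\Lambda$ can be eliminated from the table.

\begin{Cor}\label{sixalg}
Let $G$ be as in Theorem \ref{six}, unimodular and with algebraic structure constants.
\begin{itemize}
\item[(i)] In rows a) and b), the condition involving $t$ can be replaced by the following: $\rank X=1$, and $D$ is conjugate to $-D$ on $\fn/\fn'$.
\item[(ii)] In row e), the condition involving $\Lambda$ can be replaced by the following: in suitable real coordinates $x,y$ on $\fa$, the roots on $\fn$ are one of
$$\{\pm x,\pm y\},\quad\{\pm x,\pm iy\},\quad\{\pm ix,\pm iy\},\quad\{0,x,y,-x-y\},$$
$$\{0,-2x,x\pm iy\},\quad\{x\pm iy,\,-x\pm iby\}\ \text{ with }b\in\Q .$$
\end{itemize}
\end{Cor}

\textit{Proof.} ad (i): Apply Corollary \ref{alab} to $\fn/\fn'$. In b), note that $\rank X=1$ allows us to choose $t$ such that all eigenvalues of $e^{tD}$ equal $1$, or all are powers of $(3+\sqrt5)/2$. Both traces are then integers.

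ad (ii): In each listed case, $\Lambda$ is obtained from periods, from $(3+\sqrt5)/2$, or from $\mathcal L_K$ for a cubic field $K$. Conversely, let $G$ have a lattice, and take the structure from Theorem \ref{main}(ii). The Galois group acts on $Y'=\sum_\sigma p_\sigma Y$ without non-zero fixed vectors.

If $Y'=0$, all roots are imaginary. If $\dim Y'=1$, then $Y'=Y^+$. The real parts of the roots are then multiples of a form $x$ and are symmetric under change of sign, while the imaginary parts are rational multiples of a form $y$. This gives the second or the last case. If $Y'=Y$, the roots are permuted by a finite subgroup of $\mathrm{GL}(2,\Q)$ without non-zero fixed vectors. Such a group contains $-\id$ or an element of order three. So the roots are $\pm\alpha,\pm\beta$ or $0,\alpha,\beta,-\alpha-\beta$. Invariance under complex conjugation leaves only listed cases. \q

\begin{Ex}
In the notation of \cite[Appendix A]{Bock}, the groups $G_{6.26}^{-1}$, $G_{6.63}^{-1}$, $G_{6.84}$ and $G_{6.125}^{0,-2}$ contain lattices. The candidates $G_{6.18}^{-1,-1}$, $G_{6.39}$ and $G_{6.40}$ from \cite[Section 8.2]{Bock} contain none. Neither does $G_{6.i}$ for $i\in\{102,105,107,116,129,135\}$.
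\end{Ex}

\subsection{Dimension seven}

We now supply the fact that was needed for Corollary \ref{iff}.

\begin{Prop}\label{seven}
If $\dim G\le7$ and $G$ contains a lattice, then $\fl$ is closed under composition.
\end{Prop}

\textit{Proof.} This is clear for $r\le1$, and $r\le3$ by Lemma \ref{small}. If $r=3$, then $\dim\fn=4$ and the four roots on $\fn$ are distinct and non-zero. Hence $G$ is split.

Let $r=2$. Traceless $2\times2$ matrices satisfy $2ab=[a,b]+\tr(ab)\,\id$. So it suffices to show $\id\in\fl_\C$.

If $\fn$ is not abelian, Lemma \ref{small} shows that its roots are $\pm\alpha,\pm\beta,0$ with $\alpha,\beta$ independent, and that $\fh\cap\fn=\fn'$. Then $[\fh,\fn]_\fu=0$, and $[\fu,\fu]=\fn'$ is central. Take the derivation that is $2$ on $\fn'$ and $1$ on a complement.

If $\fn$ is abelian, then $\fu_\C=\fh_\C\ltimes\bigoplus_{\alpha\ne0}\fg^\alpha$, and $\fh$ acts on each $\fg^\alpha$ through $\fa$ by commuting nilpotent maps. The product of any two of these maps is zero. This is clear if $\dim\fg^\alpha\le2$. Otherwise the multiplicities on $\fn$ are $3,1,1$, so $[\fu,\fu]\subset\fg^\alpha$, and Lemma \ref{trace} gives $[\fu,\fu]=0$.

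Since $\dim\fh\le4$, the algebra $\fh$ has a derivation inducing the identity on $\fh/[\fh,\fh]$. Extend it by $1$ on each $[\fh,\fg^\alpha]_\fu$ and by $0$ on a complement in $\fg^\alpha$. The result is a derivation of $\fu_\C$ that preserves $\fn_\C$ and induces $\id$ on $\fa_\C$. \q

\section{Relations with number theory}

\subsection{The inverse Galois problem}

Theorem \ref{cs} asks for a rational form with enough Galois symmetry. Such forms can be obtained by twisting. We call a finite group \emph{realisable} if it is the Galois group of a totally real Galois extension of $\Q$. The next observation is due to Serre, see \cite{KM}.

\begin{Lemma}\label{serre}
Every finite solvable group is realisable. If every finite group is a Galois group over $\Q$, then every finite group is realisable.
\end{Lemma}

\textit{Proof.} Write $F=P/R$ with $P$ free of finite rank, and put $\widetilde F=P/R^2[R,R]$. Let $x\in P\setminus R$ with $x^2\in R$. The group $\langle x,R\rangle$ is free, so its projection onto $\langle x,R\rangle/R=\Z/2$ lifts to $\Z/4$. The lift kills $R^2[R,R]$ but not $x^2$. Hence all involutions of the finite group $\widetilde F$ map trivially to $F$. In a Galois extension with group $\widetilde F$, the subextension with group $F$ is therefore totally real. If $F$ is solvable, so is $\widetilde F$, and such an extension exists by Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}. \q

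\begin{Prop}\label{twist}
Let $\fg_\Q$ be a rational form of $\fg$ on which all roots take rational values. Let $F$ be a realisable finite group of automorphisms of $\fg_\Q$ that acts on $\fa$ by elements of $\fl$ and fixes no non-zero vector of $\fa$. Then $G$ contains a lattice.
\end{Prop}

\textit{Proof.} The assumption on the roots implies that $G$ is completely solvable and $\rank X=r$. Let $F=\mathrm{Gal}(E/\Q)$ with $E\subset\R$. By Galois descent, the invariants of the diagonal action of $F$ on $\fg_\Q\otimes E$ are another rational form of $\fg$. For an invariant $x$, a root $\alpha$ and $f\in F$, we have
$$f(\alpha(x))=\alpha((1\otimes f)x)=\alpha((f^{-1}\otimes1)x).$$
So for the new form the Galois group permutes the roots as $F$ does. Apply Theorems \ref{cs} and \ref{main}(i). \q

\medskip
Let $\Phi=(\alpha_1,\dots,\alpha_m)$ be a family of integer linear forms that spans $(\R^r)^*$. Put $G_\Phi=\R^r\ltimes\R^m$, where $v$ acts by $\mathrm{diag}(e^{\alpha_j(v)})$. Let $W(\Phi)$ be the finite group of linear maps that permute the $\alpha_j$ with their multiplicities.

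\begin{Thm}\label{galois} $\,$
\begin{itemize}
\item[(i)] $G_\Phi$ contains a lattice if and only if $W(\Phi)$ has a realisable subgroup that fixes no non-zero vector.
\item[(ii)] For every finite group $F$ of order $k\ge3$ there is an explicit group $G_\Phi$ of dimension $4k-1$ that contains a lattice if and only if $F$ is realisable.
\end{itemize}
\end{Thm}

\textit{Proof.} ad (i): The group is split, so $\fl=\mathfrak{gl}(\fa)$. Number the basis vectors of weight $\alpha$ as $e_{\alpha,1},e_{\alpha,2},\dots$. Then $W(\Phi)$ acts by rational automorphisms with $f e_{\alpha,j}=e_{f\alpha,j}$, and Proposition \ref{twist} gives sufficiency.

If there is a lattice, Corollary \ref{iff} provides a rational form as in Theorem \ref{cs}. The values of the roots on this form generate a real Galois extension of $\Q$. Its Galois group embeds in $W(\Phi)$. It fixes no non-zero vector, since every orbit of roots has sum zero.

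ad (ii): Let $X$ be the quotient of $\bigoplus_{f\in F}\Z e_f$ by $\Z\sum_fe_f$, with $F$ acting by left translation. Choose $w=\sum a_fe_f$ with pairwise different integers $a_f$. Let $\Phi$ consist of the $e_f$, each taken once, and of the $fw$, each taken twice. Since $k\ge3$, these $2k$ elements of $X\cong\Z^{k-1}$ are distinct.

An element of $W(\Phi)$ permutes the $e_f$, say by a permutation $\theta$ of $F$, and maps $w$ to some $gw$. So $\sum a_fe_{\theta(f)}-\sum a_fe_{gf}$ is a multiple of $\sum e_f$. Its coefficients have sum zero, so it vanishes, and $\theta(f)=gf$. Thus $W(\Phi)=F$. This group fixes no non-zero vector, whereas a proper subgroup $H$ fixes $\sum_{h\in H}e_h\ne0$. Now apply (i). \q

\medskip
In particular, an algorithm that decides which $G_\Phi$ have lattices exists if and only if one can decide which finite groups are realisable. With Lemma \ref{serre} we also obtain:

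\begin{Cor}\label{igp}
The following are equivalent.
\begin{itemize}
\item[(i)] Every finite group is a Galois group over $\Q$.
\item[(ii)] For every $\Phi$, the group $G_\Phi$ contains a lattice if and only if $W(\Phi)$ fixes no non-zero vector.
\end{itemize}
The criterion in (ii) holds unconditionally when $W(\Phi)$ is solvable. \q
\end{Cor}

\subsection{Two questions of transcendence}

Finally we show that the bound seven in Corollary \ref{iff} cannot be raised without a new transcendence result. Let $\fh\cong\fg_{5.6}$ have the basis $e_1,\dots,e_5$ with
$$[e_1,e_2]=e_3,\quad[e_1,e_3]=e_4,\quad[e_1,e_4]=[e_2,e_3]=e_5 .$$
We define two groups with integer structure constants. In both, $[\fh,\fh]$ acts trivially on the abelian factor.
\begin{itemize}
\item $G_8$ has the Lie algebra $\fh\ltimes(\R\oplus\C)$, where $e_1$ acts by $(2,-1)$ and $e_2$ by $(0,i)$.
\item $G_9$ has the Lie algebra $\fh\ltimes(\C\oplus\R^2)$, where $e_1$ acts by $(i,0,0)$ and $e_2$ by $(0,1,-1)$.
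\end{itemize}

\begin{Thm}\label{trans}
Neither group has an admissible rational structure. Moreover:
\begin{itemize}
\item[(i)] $G_8$ contains a lattice if and only if, for some integer $m\ge1$, the number $e^{\sqrt{m\pi}}$ is an algebraic unit of degree three with two non-real conjugates.
\item[(ii)] $G_9$ contains a lattice if and only if $2\cosh(m\pi^2)\in\Z$ for some integer $m\ge1$.
\end{itemize}
\end{Thm}

\textit{Proof.} In both cases $\fu$ is the direct sum of $\fh$ and an abelian algebra $V$, and $\fa$ has the basis $e_1,e_2$. Let a rational structure be given. The centraliser of $[\fu,[\fu,\fu]]$ is rational, and its image in $\fa$ is $\R e_2$. So there are $f_1,f_2\in\fu_\Q$ whose images $ae_1+be_2$ and $ce_2$ form a basis of $\fa_\Q$. In $\fu$ one computes
$$(\ad f_1)^3f_2=a^3c\,e_5,\qquad(\ad f_2)^2f_1=-ac^2e_5 .$$
Therefore
\begin{equation}\label{square}
c/a^2\in\Q .
\end{equation}
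This property is lost if $\fa_\Q$ is multiplied by an irrational scalar. By Lemma \ref{move} we get $\id\notin\fl$, so no structure is admissible.

On the other hand, for all real $a\ne0$ and $b$, the assignment $e_1\mapsto ae_1+be_2$, $e_2\mapsto a^2e_2$ defines an automorphism of $\fh$. Let $\fh_{a,b}$ be the image of the standard rational form under it.

ad (i): Suppose $\fa_\Q=\aint$. Since $\pi e_2\in\aint$, we have $c\in\pi\Q$, and $a^2\in\pi\Q$ by (\ref{square}). After multiplying $f_1$ by an integer, we have $2a=\sqrt{m\pi}$ with an integer $m\geq1$, and $e^{2a},e^{-a\pm ib}$ are the zeros of a monic integer polynomial with constant term $-1$. None of them is $\pm1$, so this cubic is irreducible. Its zeros are then distinct, and the last two are not real.

Conversely, let $e^{2a}=e^{\sqrt{m\pi}}$ be such a unit, with conjugates $e^{-a\pm ib}$. Take $\fu_\Q=\fh_{a,b}\oplus\Q(e^{2a})$, where the field is embedded in $\R\oplus\C$. Then $\fa_\Q=\aint$.

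ad (ii): Suppose $\fa_\Q=\aint$. Now $\pi e_1\in\aint$, so $a\in\pi\Q$ and $c\in\pi^2\Q$. Hence $e^{S(m\pi^2e_2)}$ is an integer matrix for some integer $m\ge1$. Its trace is $7+2\cosh(m\pi^2)$.

Conversely, if this number is an integer, then $e^{S(m\pi^2e_2)}|_V$ is an integer matrix in some basis of $V$. The sum of $\fh_{\pi,0}$ and the $\Q$-span of this basis satisfies $\fa_\Q=\aint$. \q

\begin{Rem}
Conjecture \ref{conj} excludes both possibilities, but to our knowledge neither has been excluded unconditionally. The transcendence of $e^{\pi^2}$ is a classical open case of that conjecture, see \cite{Wald}.
\end{Rem}

\appendix
\section{Nilpotent Lie Algebras of Small Dimension}\label{list}

We use the names from \cite[Appendix A]{Bock}, and $k\fg_1$ is abelian of dimension $k$. Every real nilpotent Lie algebra of dimension at most five is abelian, or is the direct sum of an abelian algebra and one of the following.

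\begin{center}
\begin{tabular}{|c|l|}\hline\hline
 & non-zero brackets\\ \hline\hline
$\fg_{3.1}$ & $[e_2,e_3]=e_1$\\ \hline
$\fg_{4.1}$ & $[e_2,e_4]=e_1,\ [e_3,e_4]=e_2$\\ \hline
$\fg_{5.1}$ & $[e_3,e_5]=e_1,\ [e_4,e_5]=e_2$\\ \hline
$\fg_{5.2}$ & $[e_2,e_5]=e_1,\ [e_3,e_5]=e_2,\ [e_4,e_5]=e_3$\\ \hline
$\fg_{5.3}$ & $[e_2,e_4]=e_3,\ [e_2,e_5]=e_1,\ [e_4,e_5]=e_2$\\ \hline
$\fg_{5.4}$ & $[e_2,e_4]=[e_3,e_5]=e_1$\\ \hline
$\fg_{5.5}$ & $[e_3,e_4]=[e_2,e_5]=e_1,\ [e_3,e_5]=e_2$\\ \hline
$\fg_{5.6}$ & $[e_3,e_4]=[e_2,e_5]=e_1,\ [e_3,e_5]=e_2,\ [e_4,e_5]=e_3$\\ \hline
\end{tabular}
\end{center}

\end{document}
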